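\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\proj}{proj}
\newcommand{\textdef}[1]{\textit{\textbf{#1}}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cat}{\mathcal{A}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}

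\title[Krull--Remak--Schmidt in continuous modular lattices]{The Krull--Remak--Schmidt theorem in continuous modular lattices and abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Krull--Remak--Schmidt theorem for modular lattices which are both meet- and join-continuous, assuming neither finite length nor the existence of indecomposable elements. Such a lattice has the finite exchange property if and only if its direct summands, identified when they have the same complements, form a continuous geometry in the sense of von Neumann. It follows that finite exchange implies full exchange, as conjectured by Hanson and Rock, that any two decompositions have perspective refinements, and that direct summands are classified up to perspectivity by a dimension function. We then show that the exchange property holds whenever no segment is projective to a proper subsegment. This gives a common generalization of Ore's theorem, von Neumann's dimension theorem, and the decomposition theorem for pointwise finite-dimensional persistence modules. As an application, cancellation and refinement of finite-dimensional modules are stable under perturbations of small rank, uniformly in the dimension and the field.
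\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two classical uniqueness theorems for direct decompositions in modular lattices. Ore's theorem \cite{Ore}, the lattice form of the Krull--Remak--Schmidt theorem, concerns lattices of finite length. It matches the terms of any two decompositions into indecomposables. Von Neumann's theorem \cite{vN} concerns complemented lattices in which joins and meets are continuous. These may have no indecomposable elements at all, and multiplicities are replaced by a dimension function taking real values. The first theorem allows nonsplit extensions but needs finite length, while the second allows continuous length but needs every extension to split.

Hanson and Rock \cite{HR} studied a class containing both kinds of lattice: the complete modular lattices satisfying the analogs of Grothendieck's axioms (AB5) and (AB5$^*$). They call these \emph{weakly Jordan--H\"older--Schreier} (weakly JHS), and prove a Jordan--H\"older theorem for them. Under a compactness assumption they also prove that decompositions into indecomposables exist. They leave uniqueness as a conjecture.

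In this paper we develop the uniqueness theory for weakly JHS lattices. The main idea is that, in the presence of the exchange property, the direct summands of such a lattice form a continuous geometry once we identify summands having the same complements. This geometry takes the place of the semisimple ring $\End(X)/\operatorname{rad}\End(X)$ of an object of finite length, and its construction uses no ring.

\subsection{Motivation}

Our first source of examples is persistence theory. A functor from a small category to finite-dimensional vector spaces usually has infinite length, but it decomposes uniquely into indecomposables \cite{BCB}. Its subobject lattice is weakly JHS, and it is natural to ask which property of this lattice accounts for uniqueness. The continuity axioms are not enough, since uniqueness fails for artinian modules \cite{FHLV}. We show that it suffices for the Jordan--H\"older multiplicities of \cite{HR} to be finite.

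Our second source consists of objects which have no composition factors and no indecomposable summands. Such objects occur among operators in a finite von Neumann algebra, and among limits of finite-dimensional modules in the rank metric. A theory which covers these limits has consequences for the finite-dimensional modules themselves, as Theorem~\ref{intro:stable} illustrates.

\subsection{Organization and Main Results}

Section~\ref{sec:background} collects background on direct summands and continuous geometries. In Section~\ref{sec:geometry} we construct the geometry of direct summands and prove our first main theorem.

\begin{thm}[Theorem~\ref{thm:geometry}]\label{intro:geometry}
For a weakly JHS lattice $\L$, the following are equivalent.
\begin{enumerate}
\item $\L$ has the finite exchange property.
\item $\L$ has the full exchange property.
\item There is a map $\rho$ from the direct summands of $\L$ onto a continuous geometry which preserves and reflects complements, and which sends the summands below any summand $y$ onto $[0,\rho(y)]$.
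\end{enumerate}
\end{thm}

In Section~\ref{sec:unique} we deduce the uniqueness of decompositions. Two summands are \emph{perspective} if they have a common complement.

\begin{thm}[Theorem~\ref{thm:refinement} and Corollary~\ref{cor:unique}]\label{intro:unique}
Let $\L$ be weakly JHS with the finite exchange property. Then perspectivity of direct summands is transitive, and its classes are distinguished by an additive dimension function. Any two decompositions of $\L$, of any cardinalities, have perspective refinements. In particular, a decomposition into indecomposables is unique up to perspectivity.
\end{thm}

\begin{remark}
These results prove part (2) of \cite[Conjecture~7.3.3]{HR}. Part (1) is false as written, because the equivalence it asks for holds only between equal decompositions. Proposition~\ref{prop:maximal} proves a corrected form for weakly JHS lattices. We do not decide that corrected form for lattices which are only (AB5).
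\end{remark}

In Section~\ref{sec:ore} we give a criterion for the exchange property.

\begin{thm}[Theorem~\ref{thm:ore} and Corollary~\ref{cor:mult}]\label{intro:ore}
Let $\L$ be a weakly JHS lattice in which no segment is projective to a proper subsegment. Then $\L$ has the full exchange property, so Theorem~\ref{intro:unique} applies. In particular, if $\L$ is weakly JHS and weakly atomic with finite Jordan--H\"older multiplicities, then $\L$ has a decomposition into indecomposables, unique up to perspectivity.
\end{thm}

Lattices of finite length satisfy this hypothesis, and so does every complete sublattice of a continuous geometry. Thus Theorems~\ref{intro:unique} and~\ref{intro:ore} extend the theorems of both Ore and von Neumann. The latter is used in the proof. In Section~\ref{sec:categories} we turn to abelian categories.

\begin{thm}[Theorem~\ref{thm:category}]\label{intro:category}
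Let $\Cat$ be a well-powered abelian category in which every object is weakly JHS and every monic or epic endomorphism is invertible. Then any two decompositions of an object have isomorphic refinements, and $X^m\oplus Z\cong Y^m\oplus Z$ with $m\geq1$ implies $X\cong Y$. Every endomorphism ring is a continuous regular ring modulo its radical, and idempotents lift.
\end{thm}

We finish with an application to finite-dimensional modules.

\begin{thm}[Theorem~\ref{thm:stable}, simplified]\label{intro:stable}
For all $d,m\geq1$ and $\e>0$ there is $\delta>0$ with the following property. Let $A,B,C$ be $d$-tuples of $n\times n$ matrices over any field. If $A^{\oplus m}\oplus C$ is similar to $B^{\oplus m}\oplus C$ up to an error of rank at most $\delta n$, then $A$ is similar to $B$ up to an error of rank at most $\e n$.
\end{thm}

\subsection{Related work}

Kurosh \cite{Ku} and Baer \cite{Ba1,Ba2} proved refinement theorems under hypotheses on the splitting of composites of projections. The argument of Section~\ref{sec:ore} belongs to that tradition, with continuity supplying the splitting. Crawley \cite{Cr} extended Ore's theorem to upper continuous lattices which are direct joins of elements of finite length. In our setting the indecomposables may have infinite length or be absent.

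The exchange property is due to Crawley and J\'onsson \cite{CJ}. For (AB5$^*$)-modules with the finite exchange property, uniqueness of decomposition was proved by Ibrahim and Yousif, whose work is recalled in \cite[Section~7]{HR}. Breaz \cite{Br} proves a Krull--Remak--Schmidt--Azumaya theorem in idempotent complete additive categories with enough compact objects. These results depend on endomorphism rings and on indecomposable summands. The preorder in Section~\ref{sec:geometry} is modeled on Kasch's \emph{total} \cite{KM}, and Theorem~\ref{intro:category} is analogous to Utumi's description of continuous rings modulo their radicals \cite{Ut}. We are not aware of an earlier construction of the geometry of summands for abstract modular lattices, even in finite length.

\section{Background}\label{sec:background}

Throughout, $\L$ is a modular lattice with least element $0$ and greatest element $1$. For $a,b\in\L$, the map $t\mapsto t\vee b$ is an isomorphism of segments $[a\wedge b,a]\to[b,a\vee b]$. A composite of such maps and their inverses is a \textdef{projectivity}, and segments related by one are \textdef{projective}. This is the projective equivalence of \cite{HR}. A projectivity restricts to a projectivity on every subsegment. A segment with exactly two elements is \textdef{prime}, and $\L$ is \textdef{weakly atomic} if every segment $[a,b]$ with $a<b$ contains a prime segment.

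\subsection{Direct summands}

\begin{definition}
The lattice $\L$ is \textdef{weakly JHS} if it is complete and satisfies
\[
\text{(AB5)}\quad z\wedge\bigvee\Delta=\bigvee(z\wedge\Delta),\qquad\qquad
\text{(AB5$^*$)}\quad z\vee\bigwedge\Delta'=\bigwedge(z\vee\Delta')
\]
for all $z\in\L$, upward directed $\Delta\subseteq \L$, and downward directed $\Delta'\subseteq \L$.
\end{definition}

Completeness and (AB5) need only be checked on well-ordered chains \cite[Appendix~A]{HR}. Segments and opposites of weakly JHS lattices are weakly JHS.

A family $(x_i)_{i\in I}$ is \textdef{independent} if $(\bigvee_{i\in K}x_i)\wedge(\bigvee_{i\notin K}x_i)=0$ for all $K\subseteq I$. We then write $\bigoplus x_i$ for its join. Terms equal to $0$ are allowed. In a modular (AB5) lattice, independence is of finite character, and independent joins may be regrouped and refined. If $I$ is well-ordered, independence is equivalent to $x_\alpha\wedge\bigvee_{i<\alpha}x_i=0$ for all $\alpha$. We use these standard facts without comment.

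\begin{definition}\
\begin{enumerate}
\item If $1=x\oplus u$, then $x$ is a \textdef{(direct) summand} and $u$ is a \textdef{complement} of $x$.
\item A nonzero element is \textdef{indecomposable} if it is not an independent join of two nonzero elements.
\item Summands $x,y$ are \textdef{perspective}, written $x\sim y$, if they have a common complement.
\item We write $x\perp y$ if $x\wedge y=0$ and $x\vee y$ is a summand. In this case $x$ and $y$ are summands.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:basic}
Let $1=y\oplus v$ and let $x\leq y$ be a summand.
\begin{enumerate}
\item If $u$ is a complement of $x$, then $y=x\oplus(y\wedge u)$ and $y\wedge u$ is a summand. In particular, $x\sim y$ implies $x=y$.
\item The summands of the lattice $[0,y]$ are the summands of $\L$ below $y$.
\item If $w\leq v$ is a summand, then $x\perp w$.
\end{enumerate}
\end{lemma}

\begin{proof}
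The equation in (1) is the modular law. Whenever $y=a\oplus b$, the element $b\oplus v$ is a complement of $a$. This proves (1) and (2). For (3), add a complement of $x$ in $[0,y]$ to a complement of $w$ in $[0,v]$.
\end{proof}

The next result is \cite[Lemma~7.2.9]{HR} together with its dual. We include a short proof.

\begin{lemma}\label{lem:chain}
Let $\L$ be weakly JHS. The join and the meet of a chain of summands are summands. If $x\perp y$ for all $x$ in a nonempty chain $\Delta$, then $\bigvee\Delta\perp y$.
\end{lemma}

\begin{proof}
By duality we treat joins, and by passing to a cofinal subset we take the chain $(x_\alpha)_{\alpha<\lambda}$ to be well-ordered. We construct a decreasing chain of complements $u_\alpha$. Let $\alpha\leq\lambda$ and suppose $u_\beta$ is chosen for $\beta<\alpha$. Put $x=\bigvee_{\beta<\alpha}x_\beta$ and $u=\bigwedge_{\beta<\alpha}u_\beta$. Then $x\wedge u=0$ by (AB5) and $x\vee u=1$ by (AB5$^*$). For $\alpha=\lambda$ this is the claim. For $\alpha<\lambda$, Lemma~\ref{lem:basic} gives $x_\alpha=x\oplus(x_\alpha\wedge u)$, and we take $u_\alpha$ to be a complement of $x_\alpha\wedge u$ in $[0,u]$. The last assertion follows from (AB5) and the first assertion applied to $y\vee\Delta$.
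\end{proof}

\begin{definition}[{\cite[Definition~7.3.2]{HR}}]
The lattice $\L$ has the \textdef{full exchange property} if, for every summand $y$ and every decomposition $1=\bigoplus_{i\in I}z_i$, there are $w_i\leq z_i$ with $1=y\oplus\bigoplus_{i\in I}w_i$. Restricting to finite $I$ gives the \textdef{finite exchange property}, and restricting to $|I|=2$ gives the \textdef{$2$-exchange property}.
\end{definition}

If $1=z_1\oplus z_2$ and $w_i\leq z_i$, then $w_1\vee w_2=(z_1\vee w_2)\wedge(z_2\vee w_1)$. Hence the $2$-exchange property passes from $\L$ to $\L^{op}$.

\subsection{Continuous geometries}

A \textdef{continuous geometry} is a complemented weakly JHS lattice. We do not require irreducibility. Every segment of a continuous geometry is complemented. We need the following theorem, due to von Neumann \cite{vN}, with the reducible case due to Halperin \cite{Ha} and Iwamura \cite{Iw}. See also \cite{Ma}.

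\begin{theorem}\label{thm:vN}
Let $\G$ be a continuous geometry. Then perspectivity is transitive in $\G$. Moreover, there are a compact space $\Omega$ and a map $D:\G\to C(\Omega,[0,1])$ such that $D(0)=0$ and, for all $\xi,\eta\in\G$,
\[
D(\xi\vee\eta)+D(\xi\wedge\eta)=D(\xi)+D(\eta),\qquad\qquad D(\xi)=D(\eta)\iff \xi\sim\eta.
\]
\end{theorem}

\section{The Geometry of Direct Summands}\label{sec:geometry}

In this section we prove Theorem~\ref{intro:geometry}. In Sections~\ref{sec:compare} and~\ref{sec:lattice}, we assume that $\L$ is weakly JHS and has the $2$-exchange property. These assumptions are self-dual.

\subsection{Comparing summands}\label{sec:compare}

\begin{definition}
Let $x,y$ be summands. We write $x\preceq y$ if every complement of $x$ lies above a complement of $y$. We write $x\approx y$ if $x$ and $y$ have the same complements.
\end{definition}

The relation $\preceq$ is clearly a preorder. We begin with several descriptions of it.

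\begin{lemma}\label{lem:preorder}
For summands $x,y$, the following are equivalent.
\begin{itemize}
\item[(a)] $x\preceq y$.
\item[(b)] $y\vee u=1$ for every complement $u$ of $x$.
\item[(c)] There is no nonzero $x'\leq x$ with $x'\perp y$.
\item[(a$^*$)] Every complement of $y$ lies below a complement of $x$.
\item[(b$^*$)] $x\wedge v=0$ for every complement $v$ of $y$.
\end{itemize}
When they hold, for every complement $v$ of $y$ there is $y'\leq y$ with
\begin{equation}\label{eq:extend}
1=x\oplus y'\oplus v.
\end{equation}
\end{lemma}

\begin{proof}
The implication (a)$\Rightarrow$(b) is clear.

(b)$\Rightarrow$(c): Suppose $x'\leq x$ and $1=x'\oplus y\oplus t$. Put $h=y\oplus t$. By Lemma~\ref{lem:basic}, $x=x'\oplus(x\wedge h)$, and $x\wedge h$ has a complement $u$ in $[0,h]$. Then $u$ is a complement of $x$, so $1=y\vee u\leq h$. Thus $x'=0$.

(c)$\Rightarrow$(a): Let $1=x\oplus u$. Exchange gives $1=y\oplus x'\oplus u'$ with $x'\leq x$ and $u'\leq u$. By (c), $x'=0$.

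(a)$\Rightarrow$(a$^*$): Let $1=y\oplus v$. Exchange gives $1=x\oplus y'\oplus v'$ with $y'\leq y$ and $v'\leq v$. By (a), $y'\oplus v'$ lies above a complement of $y$. Therefore $y\vee v'=1$, which forces $v'=v$. This proves (a$^*$) and Equation~\eqref{eq:extend}.

Finally, apply what we have proved to the pair $(y,x)$ in $\L^{op}$. This gives (a$^*$)$\Leftrightarrow$(b$^*$) and (a$^*$)$\Rightarrow$(a).
\end{proof}

It follows that $x\leq y$ implies $x\preceq y$, and that $x\preceq y$ in $\L$ if and only if $y\preceq x$ in $\L^{op}$. By (b) and (b$^*$), we also have $x\approx y$ if and only if $x\preceq y\preceq x$.

\begin{lemma}\label{lem:common}
If $x\preceq y$ and $x\sim y$, then $x\approx y$.
\end{lemma}

\begin{proof}
Let $u$ be a common complement. We verify $y\preceq x$ using Lemma~\ref{lem:preorder}(c). Suppose $y_1\leq y$ and $y_1\perp x$. Put
\[
x_1=x\wedge(y_1\vee u),\qquad u_1=u\wedge(x\vee y_1).
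\]
By Lemma~\ref{lem:basic}(1), $u_1$ is a summand. The modular law gives $y\wedge(y_1\vee u)=y_1$, and hence $x_1\wedge y=x\wedge y_1=0$. It also gives
\[
x_1\vee y_1=(x\vee y_1)\wedge(u\vee y_1)=u_1\vee y_1.
\]
Thus $x_1\vee y=u_1\vee y$, which is a summand by Lemma~\ref{lem:basic}(3). So $x_1\perp y$, and $x\preceq y$ forces $x_1=0$. Since $x_1\vee u=y_1\vee u$, we conclude that $y_1\leq u\wedge y=0$.
\end{proof}

\begin{lemma}\label{lem:lift}
Suppose $x\preceq y$. Then there is a summand $x'\leq y$ with $x'\approx x$, and there is a summand $y^*\geq x$ with $y^*\approx y$.
\end{lemma}

\begin{proof}
By duality it suffices to find $x'$. Choose $v$ and $y'$ as in Equation~\eqref{eq:extend}, and put $x'=y\wedge(x\vee v)$. Then $y=x'\oplus y'$, so $y'\oplus v$ is a common complement of $x$ and $x'$.

Suppose $x_1\leq x$ and $x_1\perp x'$. Then $x_1\oplus x'$ is a summand below $x\oplus v$, so $(x_1\oplus x')\perp y'$ by Lemma~\ref{lem:basic}(3). This says $x_1\perp y$, whence $x_1=0$. Therefore $x\preceq x'$, and $x\approx x'$ by Lemma~\ref{lem:common}.
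\end{proof}

\subsection{The lattice of summands}\label{sec:lattice}

\begin{definition}
Let $\G(\L)$ be the set of $\approx$-classes of summands, partially ordered by $\preceq$. We write $\ol x$ for the class of $x$.
\end{definition}

Note that $\G(\L^{op})=\G(\L)^{op}$. The least and greatest classes are $\{0\}$ and $\{1\}$. By Lemma~\ref{lem:basic}(1), comparable summands in the same class are equal.

\begin{lemma}\label{lem:joins}
Let $x,y$ be summands.
\begin{enumerate}
\item If $x\perp y$, then $\ol{x\oplus y}$ is the supremum of $\ol x$ and $\ol y$.
\item If $(x_i)$ is a chain of summands, then $\ol{\bigvee x_i}$ is the supremum of the $\ol{x_i}$.
\item There is $x_1\leq x$ with $x_1\perp y$ such that $\ol{x_1\oplus y}$ is the supremum of $\ol x$ and $\ol y$. Consequently $\G(\L)$ is a lattice.
\item $\ol x\wedge\ol y=0$ if and only if $x\perp y$.
\end{enumerate}
\end{lemma}

\begin{proof}
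(1) Suppose $x,y\preceq w$. By Lemma~\ref{lem:lift}, choose $x',y'\leq w$ with $x'\approx x$ and $y'\approx y$. If $1=x\oplus y\oplus t$, then replacing one term at a time gives $1=x'\oplus y\oplus t$ and $1=x'\oplus y'\oplus t$. So $w\vee t=1$, and $x\oplus y\preceq w$ by Lemma~\ref{lem:preorder}(b).

(2) The join is a summand by Lemma~\ref{lem:chain}. If $x_i\preceq w$ for all $i$, then $\bigvee x_i\preceq w$ by Lemma~\ref{lem:preorder}(b$^*$) and (AB5).

(3) By Lemma~\ref{lem:chain} and Zorn's lemma, there is a maximal $x_1\leq x$ with $x_1\perp y$. If $x_2\leq x$ and $x_2\perp(x_1\oplus y)$, then $(x_1\oplus x_2)\perp y$, so $x_2=0$. Hence $x\preceq x_1\oplus y$, and the claim follows from (1). Meets exist by duality.

(4) Suppose $x\perp y$. By Lemma~\ref{lem:lift}, the class $\ol x\wedge\ol y$ has a representative $z\leq x$. Then $z\perp y$ and $z\preceq y$, so $z=0$. For the converse, the dual of (3) gives $x^*\geq x$ such that $x^*\vee y=1$ and $x^*\wedge y$ is a summand representing $\ol x\wedge\ol y$. If this class is $0$, then $1=x^*\oplus y$, and $x\perp y$ by Lemma~\ref{lem:basic}(3).
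\end{proof}

\begin{proposition}\label{prop:geometry}
The lattice $\G(\L)$ is a continuous geometry. Summands $x,y$ are complementary in $\L$ if and only if $\ol x,\ol y$ are complementary in $\G(\L)$.
\end{proposition}

\begin{proof}
The second assertion follows from Lemma~\ref{lem:joins}(1) and (4). In particular, $\G(\L)$ is complemented.

For modularity, suppose that $\xi\leq\xi'$ have the same meet $\mu$ and the same join with $\eta$. We must show $\xi=\xi'$. By Lemma~\ref{lem:lift}, choose representatives $x\leq x'$ of $\xi,\xi'$ and $m\leq y$ of $\mu,\eta$. Write $y=m\oplus y_1$. Then $\ol{y_1}\wedge\xi'\leq\ol{y_1}\wedge\mu=0$, so $x\perp y_1$ and $x'\perp y_1$. Moreover,
\[
\ol{x\oplus y_1}=\xi\vee\mu\vee\ol{y_1}=\xi\vee\eta=\xi'\vee\eta=\xi'\vee\mu\vee\ol{y_1}=\ol{x'\oplus y_1}.
\]
The comparable summands $x\oplus y_1$ and $x'\oplus y_1$ are therefore equal. Since $\L$ is modular, $x=x'$.

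Now let $(\xi_\alpha)$ be a well-ordered chain in $\G(\L)$. We lift it recursively to a chain of summands $(x_\alpha)$. Indeed, the class of $\bigvee_{\beta<\alpha}x_\beta$ is at most $\xi_\alpha$ by Lemma~\ref{lem:joins}(2), so Lemma~\ref{lem:lift} provides a representative of $\xi_\alpha$ above this join. Put $x=\bigvee x_\alpha$. Then $\ol x=\bigvee\xi_\alpha$, and it follows that $\G(\L)$ is complete.

To verify (AB5), fix $\eta$ and let $\ol y$ be a complement of $\bigvee(\eta\wedge\xi_\alpha)$ in $[0,\eta\wedge\ol x]$. Then $\ol y\wedge\xi_\alpha=0$, that is $y\perp x_\alpha$, for all $\alpha$. By Lemma~\ref{lem:chain}, $y\perp x$. As $\ol y\leq\ol x$, this gives $\ol y=0$, as required. Axiom (AB5$^*$) follows by duality.
\end{proof}

Decompositions of any cardinality can be read off from $\G(\L)$.

\begin{proposition}\label{prop:decomp}
Let $y$ be a summand and let $(x_i)_{i\in I}$ be a family of summands below $y$. Then $y=\bigoplus x_i$ in $\L$ if and only if $\ol y=\bigoplus\ol{x_i}$ in $\G(\L)$.
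\end{proposition}

\begin{proof}
Assume either equation. Identify $I$ with an ordinal and put $s_\alpha=\bigvee_{i<\alpha}x_i$. We show by induction that $s_\alpha$ is a summand with class $\bigvee_{i<\alpha}\ol{x_i}$. Limit steps follow from Lemma~\ref{lem:joins}(2). Given the statement for $\alpha\in I$, the first equation implies $s_\alpha\perp x_\alpha$ and the second implies $\ol{s_\alpha}\wedge\ol{x_\alpha}=0$. These conditions are equivalent by Lemma~\ref{lem:joins}(4), so both hold. Lemma~\ref{lem:joins}(1) then gives the statement for $\alpha+1$.

Thus both families are independent, and $s=\bigvee x_i$ is a summand below $y$ with $\ol s=\bigvee\ol{x_i}$. Finally, $s=y$ if and only if $\ol s=\ol y$.
\end{proof}

\subsection{Finite exchange and full exchange}

We can now prove our first main theorem.

\begin{theorem}[Theorem~\ref{intro:geometry}]\label{thm:geometry}
For a weakly JHS lattice $\L$, the following are equivalent.
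\begin{enumerate}
\item $\L$ has the $2$-exchange property.
\item $\L$ has the finite exchange property.
\item $\L$ has the full exchange property.
\item There are a continuous geometry $\G$ and a surjection $\rho$ from the summands of $\L$ to $\G$ such that
\begin{enumerate}
\item $x,y$ are complementary if and only if $\rho(x),\rho(y)$ are complementary, and
\item for every summand $y$, the summands below $y$ are mapped onto $[0,\rho(y)]$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
We first observe that every continuous geometry has the full exchange property. Given $\eta$ and a well-ordered decomposition $1=\bigoplus\zeta_i$, let $\omega_\alpha$ be a complement of $\zeta_\alpha\wedge(\eta\vee\bigvee_{i<\alpha}\zeta_i)$ in $[0,\zeta_\alpha]$. By induction, $\eta\vee\bigvee_{i<\alpha}\omega_i=\eta\vee\bigvee_{i<\alpha}\zeta_i$, and this element meets $\omega_\alpha$ in $0$. Hence $1=\eta\oplus\bigoplus\omega_i$.

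The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are trivial. The implication (1)$\Rightarrow$(4) follows from Proposition~\ref{prop:geometry} and Lemma~\ref{lem:lift}.

(1)$\Rightarrow$(3): Let $y$ be a summand and $1=\bigoplus z_i$. By Proposition~\ref{prop:decomp} and the observation, there are $\omega_i\leq\ol{z_i}$ with $1=\ol y\oplus\bigoplus\omega_i$. Choose representatives $w_i\leq z_i$ by Lemma~\ref{lem:lift}. Then $1=y\oplus\bigoplus w_i$ by Proposition~\ref{prop:decomp}.

(4)$\Rightarrow$(1): We claim that $\rho(a\oplus b)=\rho(a)\vee\rho(b)$ whenever $a\perp b$. By (b), there is a summand $j\leq a\oplus b$ with $\rho(j)=\rho(a)\vee\rho(b)$, and there are summands $a',b'\leq j$ with the same images as $a,b$. Write $1=a\oplus b\oplus t$. Using (a) twice gives $1=a'\oplus b'\oplus t$. So $j\vee t=1$, whence $j=a\oplus b$. This proves the claim.

Now let $y$ be a summand and $1=z_1\oplus z_2$. By the observation and (b), there are summands $w_i\leq z_i$ such that $\rho(w_1)\vee\rho(w_2)$ is a complement of $\rho(y)$. By the claim and (a), $w_1\oplus w_2$ is a complement of $y$.
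\end{proof}

\section{Uniqueness of Decompositions}\label{sec:unique}

In this section, $\L$ is weakly JHS. We first treat arbitrary decompositions and then specialize to indecomposables.

\subsection{Dimension and refinement}

\begin{theorem}[Theorem~\ref{intro:unique}]\label{thm:refinement}
Suppose $\L$ has the finite exchange property.
\begin{enumerate}
\item Perspectivity is an equivalence relation on the summands of $\L$.
\item There are a compact space $\Omega$ and a map $D$ from the summands of $\L$ to $C(\Omega,[0,1])$ such that $D(x\oplus y)=D(x)+D(y)$ whenever $x\perp y$, and $D(x)=D(y)$ if and only if $x\sim y$.
\item If $1=\bigoplus_{i\in I}x_i=\bigoplus_{j\in J}y_j$, then there are summands $x_{ij}\sim y_{ij}$ with $x_i=\bigoplus_jx_{ij}$ and $y_j=\bigoplus_iy_{ij}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:geometry}, $x\sim y$ if and only if $\ol x\sim\ol y$. So (1) and (2) follow from Theorem~\ref{thm:vN} and Lemma~\ref{lem:joins}.

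For (3), Lemma~\ref{lem:lift} and Proposition~\ref{prop:decomp} reduce us to the decompositions $1=\bigoplus\xi_i=\bigoplus\eta_j$ of $\G(\L)$, where $\xi_i=\ol{x_i}$ and $\eta_j=\ol{y_j}$. There we use the Schreier--Zassenhaus construction, as in \cite[Section~4.2]{HR}. Well-order $I$ and $J$, and write $\xi_{<i},\xi_{\leq i},\eta_{<j},\eta_{\leq j}$ for the partial joins. Put
\[
p_{ij}=\xi_{<i}\vee(\xi_{\leq i}\wedge\eta_{\leq j}),\qquad p^-_{ij}=\xi_{<i}\vee(\xi_{\leq i}\wedge\eta_{<j}).
\]
By (AB5), $p_{ij}^-=\xi_{<i}\vee\bigvee_{k<j}p_{ik}$ and $\bigvee_jp_{ij}=\xi_{\leq i}$. Let $\xi_{ij}$ be a complement of $p^-_{ij}\wedge\xi_i$ in $[0,p_{ij}\wedge\xi_i]$. Meeting with $\xi_i$ is an isomorphism $[\xi_{<i},\xi_{\leq i}]\to[0,\xi_i]$. It follows that $\xi_i=\bigoplus_j\xi_{ij}$ and $p_{ij}=p^-_{ij}\oplus\xi_{ij}$. Define $\eta_{ij}$ symmetrically.

Now let $\theta$ be a complement of
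\[
d=(\xi_{<i}\wedge\eta_{\leq j})\vee(\xi_{\leq i}\wedge\eta_{<j})
\]
in $[0,\xi_{\leq i}\wedge\eta_{\leq j}]$. By modularity, $d=p^-_{ij}\wedge\xi_{\leq i}\wedge\eta_{\leq j}$, so $p_{ij}=p_{ij}^-\oplus\theta$. Thus $\xi_{ij}\sim\theta$. By symmetry $\eta_{ij}\sim\theta$, and transitivity gives $\xi_{ij}\sim\eta_{ij}$.
\end{proof}

\subsection{Decompositions into indecomposables}

\begin{corollary}\label{cor:unique}
Suppose $\L$ has the finite exchange property, and let $1=\bigoplus_{i\in I}x_i$ with all $x_i$ indecomposable.
\begin{enumerate}
\item Every summand has a complement of the form $\bigoplus_{i\in K}x_i$ with $K\subseteq I$.
\item If $1=\bigoplus_{j\in J}y_j$ with all $y_j$ indecomposable, there is a bijection $\sigma:J\to I$ with $y_j\sim x_{\sigma(j)}$ for all $j$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply full exchange and note that a summand below $x_i$ is $0$ or $x_i$. For (2), in Theorem~\ref{thm:refinement}(3) each row of $(x_{ij})$ and each column of $(y_{ij})$ has exactly one nonzero entry, and $x_{ij}=0$ if and only if $y_{ij}=0$.
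\end{proof}

Theorem~\ref{thm:geometry} and Corollary~\ref{cor:unique}(1) prove \cite[Conjecture~7.3.3(2)]{HR}. Part (1) of that conjecture asks for a bijection under which the segments $[0,y_j]$ and $[0,x_{\sigma(j)}]$ are up-down perspective. This forces $y_j=x_{\sigma(j)}$, so it fails for a two-dimensional vector space. We replace that relation by perspectivity, and understand ``complements maximal direct summands'' in the sense of \cite[Section~12]{AF}. No exchange property is then needed.

\begin{proposition}\label{prop:maximal}
Let $1=\bigoplus_{i\in I}x_i$ with all $x_i$ indecomposable. Suppose that every complement of an indecomposable summand is a complement of some $x_i$. Then the conclusion of Corollary~\ref{cor:unique}(2) holds.
\end{proposition}

\begin{proof}
Identify $J$ with an ordinal $\lambda$ and put $t_\alpha=\bigvee_{j\geq\alpha}y_j$. We choose $\sigma$ recursively so that $1=s_\alpha\oplus t_\alpha$ for all $\alpha\leq\lambda$, where $s_\alpha=\bigoplus_{j<\alpha}x_{\sigma(j)}$. At a successor step, $s_\alpha\oplus t_{\alpha+1}$ is a complement of $y_\alpha$, hence of some $x_{\sigma(\alpha)}$. In particular, $y_\alpha\sim x_{\sigma(\alpha)}$.

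At a limit $\alpha$, the element $\bigwedge_{\beta<\alpha}t_\beta\geq t_\alpha$ meets $\bigvee_{j<\alpha}y_j$ in $0$ by (AB5), so it equals $t_\alpha$. Then $s_\alpha\vee t_\alpha=1$ by (AB5$^*$) and $s_\alpha\wedge t_\alpha=0$ by (AB5). Finally, $\sigma$ is injective by independence, and surjective because $s_\lambda=1$.
\end{proof}

We also record a version of the existence theorem \cite[Theorem~7.2.6]{HR}.

\begin{proposition}\label{prop:exist}
If $\L$ is weakly atomic, then $1$ is an independent join of indecomposables.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:chain}, there is a maximal independent set of indecomposables whose join is a summand. It therefore suffices to find an indecomposable summand below any nonzero summand $y$.

Choose a prime segment $[p,q]\subseteq[0,y]$. The map $\pi(t)=(t\vee p)\wedge q\in\{p,q\}$ preserves joins and meets of nonempty chains. So there is a maximal summand $z\leq y$ with $\pi(z)=p$, and a minimal summand $z'\in[z,y]$ with $\pi(z')=q$. No summand lies strictly between $z$ and $z'$. Hence $z'=z\oplus w$ with $w$ indecomposable.
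\end{proof}

\section{Ore's Theorem without Finite Length}\label{sec:ore}

In this section, $\L$ is again weakly JHS. We prove Theorem~\ref{intro:ore} under the following slightly weaker hypothesis.

\begin{definition}
We call $\L$ \textdef{incompressible} if no segment $[a,b]$ is projective to a proper subsegment of the form $[a,c]$ or $[c,b]$.
\end{definition}

\subsection{Fitting's lemma}

Call $f:\L\to\L$ a \textdef{transfer} if there are $k\in\L$ and a projectivity $\tilde f:[k,1]\to[0,f(1)]$ with $f(a)=\tilde f(a\vee k)$ for all $a$. These are special cases of the linear morphisms of \cite{AI}. We have $f(a)=0$ if and only if $a\leq k$, and we write $k=\ker f$. A transfer preserves all joins, and by (AB5$^*$) it preserves meets of nonempty chains. For each $b$, it restricts to a projectivity $[b\wedge k,b]\to[0,f(b)]$.

If $f,g$ are transfers, then $gf$ is a transfer with kernel $k'=\tilde f^{-1}(f(1)\wedge\ker g)$. Its projectivity is the composite
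\[
[k',1]\xrightarrow{\ f\ }[f(1)\wedge\ker g,f(1)]\xrightarrow{\ g\ }[0,gf(1)].
\]
If $1=x\oplus u$, then the projection $a\mapsto(a\vee u)\wedge x$ onto $x$ along $u$ is a transfer with kernel $u$.

\begin{lemma}\label{lem:fitting}
Suppose $\L$ is incompressible and $f$ is a transfer. Put $r=\bigwedge_nf^n(1)$ and $s=\bigvee_n\ker f^n$. Then $f(r)=r$ and $1=r\oplus s$.
\end{lemma}

\begin{proof}
Since $f$ preserves meets of chains, $f(r)=r$. Thus $f^n$ gives a projectivity $[r\wedge\ker f^n,r]\to[0,r]$, and incompressibility yields $r\wedge\ker f^n=0$. By (AB5), $r\wedge s=0$.

Again by (AB5),
\[
\tilde f^{-1}(f(1)\wedge s)=\bigvee_n\tilde f^{-1}(f(1)\wedge\ker f^n)=\bigvee_n\ker f^{n+1}=s.
\]
So $[s,1]$ is projective to $[f(1)\wedge s,f(1)]$, and hence to $[s,s\vee f(1)]$. Incompressibility gives $s\vee f(1)=1$. Replacing $f$ by $f^n$ does not change $s$, so $s\vee f^n(1)=1$ for all $n$. By (AB5$^*$), $s\vee r=1$.
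\end{proof}

\subsection{The exchange property}

\begin{theorem}[Theorem~\ref{intro:ore}]\label{thm:ore}
Every incompressible weakly JHS lattice has the full exchange property.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:geometry}, it suffices to prove $2$-exchange. Let $y$ be a summand and $1=z_1\oplus z_2$. By Lemma~\ref{lem:chain}, there is a maximal pair $(w_1,w_2)$ with $w_i\leq z_i$ and $(w_1\oplus w_2)\perp y$. Put $h=y\oplus w_1\oplus w_2$ and write $1=h\oplus v$. We must show $v=0$. By maximality,
\begin{equation}\label{eq:max}
t\leq z_i\ \text{ and }\ t\perp h\quad\Longrightarrow\quad t=0\qquad(i=1,2).
\end{equation}
Let $p_1,p_2$ be the projections of $z_1\oplus z_2$, and let $q$ be the projection onto $v$ along $h$. Apply Lemma~\ref{lem:fitting} to $f_i=qp_iq$, obtaining $1=r_i\oplus s_i$ with $r_i\leq v$.

We claim $r_i=0$. Put $t=p_i(r_i)\leq z_i$. Then $q(t)=f_i(r_i)=r_i$, so $t\vee h=r_i\vee h$. This is a summand by Lemma~\ref{lem:basic}(3). Since $p_i$ maps $[0,r_i]$ onto $[0,t]$, we can write $t\wedge h=p_i(a)$ with $a\leq r_i$. Then $f_i(a)=q(t\wedge h)=0$, so $a\leq r_i\wedge s_i=0$. Therefore $t\perp h$. By~\eqref{eq:max}, $t=0$, and the claim follows.

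Suppose $v\neq0$. As $s_2=1$, (AB5) gives a least $n\geq1$ with $v\wedge\ker f_2^n\neq0$. Then $a=f_2^{n-1}(v\wedge\ker f_2^n)$ is nonzero, lies below $v$, and satisfies $f_2(a)=0$. By modularity,
\[
p_1(a)\vee p_2(a)=(a\vee z_1)\wedge(a\vee z_2)\geq a.
\]
Applying $q$ gives $a\leq f_1(a)\vee f_2(a)=f_1(a)$. Hence $a\leq f_1^m(1)$ for all $m$, so $a\leq r_1=0$. This is a contradiction.
\end{proof}

\subsection{Examples and finite multiplicities}

\begin{example}\label{ex:incompressible}\
\begin{enumerate}
\item Suppose $D$ maps $\L$ to an abelian group, satisfies $D(a\vee b)+D(a\wedge b)=D(a)+D(b)$, and has $D(a)\neq D(b)$ whenever $a<b$. The difference $D(b)-D(a)$ is invariant under projectivity of $[a,b]$, so $\L$ is incompressible. This covers lattices of finite length and, by Theorem~\ref{thm:vN}, continuous geometries.
\item A complete sublattice of a product of incompressible weakly JHS lattices is incompressible and weakly JHS, as one checks coordinatewise.
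\item Artinian modules are weakly JHS, and their decompositions into indecomposables need not have the same number of terms \cite{FHLV}. So incompressibility cannot be omitted from Theorem~\ref{thm:ore}.
\end{enumerate}
\end{example}

The Jordan--H\"older theorem \cite[Theorem~4.2.15]{HR} states that the prime segments of any two maximal chains in a weakly JHS lattice correspond bijectively, with corresponding segments projective. So for a projectivity class $c$ of prime segments of $\L$, each segment $S$ has a well-defined \textdef{multiplicity} $m_c(S)$: the number of members of $c$ in a maximal chain of $S$.

\begin{corollary}\label{cor:mult}
Suppose $\L$ is weakly JHS and weakly atomic, and that $m_c(\L)$ is finite for every $c$. Then $1$ is an independent join of indecomposables, uniquely up to reordering and perspectivity.
\end{corollary}

\begin{proof}
Multiplicities are invariant under projectivity and add when a segment is subdivided. If $S'$ is a proper subsegment of $S$, weak atomicity therefore gives $c$ with $m_c(S')<m_c(S)<\infty$. Thus $\L$ is incompressible. Now apply Theorem~\ref{thm:ore}, Proposition~\ref{prop:exist}, and Corollary~\ref{cor:unique}.
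\end{proof}

\section{Abelian Categories}\label{sec:categories}

In this section, $\Cat$ is a well-powered abelian category. An object $X$ is weakly JHS if its lattice of subobjects $\Sub(X)$ is. A decomposition of $X$ means a decomposition in this lattice.

\subsection{Fitting categories}

\begin{definition}
We call $\Cat$ a \textdef{Fitting category} if every object is weakly JHS and every monic or epic endomorphism is invertible.
\end{definition}

Projective segments of $\Sub(X)$ determine isomorphic subquotients. So in a Fitting category every $\Sub(X)$ is incompressible, and the preceding sections apply.

\begin{theorem}[Theorem~\ref{intro:category}]\label{thm:category}
Let $X,Y,Z$ be objects of a Fitting category.
\begin{enumerate}
\item Two summands of $X$ are isomorphic if and only if they are perspective.
\item Any two decompositions of $X$ have isomorphic refinements.
\item If $X^m\oplus Z\cong Y^m\oplus Z$ for some $m\geq1$, then $X\cong Y$.
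\item Let $R=\End(X)$, with Jacobson radical $J$. Then $R/J$ is von Neumann regular, idempotents lift modulo $J$, and the lattice of principal right ideals of $R/J$ is isomorphic to the continuous geometry $\G(\Sub(X))$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Perspective summands are isomorphic to a common quotient. Conversely, let $U\cong V$ be summands of $X$. In $X\oplus X$, the graph of an isomorphism shows $U\oplus0\sim0\oplus V$, and likewise $V\oplus0\sim0\oplus V$. By transitivity, $U\oplus0$ and $V\oplus0$ have a common complement. Its intersection with $X\oplus0$ is a common complement in $X$.

(2) This follows from Theorem~\ref{thm:refinement}(3).

(3) Take the dimension function of $\Sub(X^m\oplus Z\oplus Y^m\oplus Z)$. By (1) it is constant on isomorphism classes of summands, so $mD(X)+D(Z)=mD(Y)+D(Z)$. Thus $D(X)=D(Y)$ and $X\cong Y$.

(4) Say that $f\in R$ \emph{splits on} a subobject $T$ if $f|_T$ is a split monomorphism. Let $\Gamma_f\subseteq X\oplus X$ be the graph of $f$. Applying the automorphism $\left(\begin{smallmatrix}1&0\\-f&1\end{smallmatrix}\right)$ shows that $f$ splits on $T$ if and only if $(T\oplus0)\perp\Gamma_f$. We claim that
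\begin{equation}\label{eq:radical}
f\in J\iff f\text{ splits on no nonzero subobject.}
\end{equation}
If $f\in J$ splits on $T$, then a projection $e$ onto $T$ satisfies $e=gfe\in J$ for some $g$, so $T=0$. Conversely, suppose $f$ splits on no nonzero subobject. Then $X\oplus0\preceq\Gamma_f$, and both have complement $0\oplus X$. By Lemma~\ref{lem:common}, $X\oplus0\approx\Gamma_f$. For $g\in R$, the image of $\binom g1$ is a complement of $X\oplus0$, and hence of $\Gamma_f$. So $\left(\begin{smallmatrix}1&g\\f&1\end{smallmatrix}\right)$ is invertible, and so is $1-gf$. This proves~\eqref{eq:radical}.

Now let $f$ be arbitrary. By Lemma~\ref{lem:lift}, write $X=K\oplus T$ where $K\oplus0$ represents $\ol{X\oplus0}\wedge\ol{\Gamma_f}$. By Lemmas~\ref{lem:joins}(4) and~\ref{lem:preorder}(c), $f$ splits on $T$ and on no nonzero subobject of $K$. Let $e$ be the projection onto $T$ along $K$. Then $fe$ is a regular element of $R$. If $f(1-e)$ split on some $T'\neq0$, then $f$ would split on the nonzero subobject $(1-e)T'$ of $K$. So $f-fe\in J$ by~\eqref{eq:radical}. A ring in which every element is congruent modulo $J$ to a regular element is semiregular \cite[Section~2]{Ni}; that is, $R/J$ is regular and idempotents lift.

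Finally, let $e,e'$ be idempotents. A subobject $T$ of $eX$ satisfies $T\perp e'X$ if and only if $1-e'$ splits on $T$. Arguing as above, $eX\preceq e'X$ if and only if $(1-e')e\in J$. This holds exactly when $e(R/J)\subseteq e'(R/J)$, which gives the isomorphism of lattices.
\end{proof}

\subsection{Functor categories}

\begin{proposition}\label{prop:functor}
If $\Cat$ is a Fitting category and $\mathcal C$ is a small category, then $\Fun(\mathcal C,\Cat)$ is a Fitting category.
\end{proposition}

\begin{proof}
For a functor $M$, the lattice $\Sub(M)$ is a complete sublattice of $\prod_{c}\Sub(M(c))$. Monomorphisms, epimorphisms, and isomorphisms are detected pointwise.
\end{proof}

\begin{example}\label{ex:categories}\
\begin{enumerate}
\item Length categories are Fitting categories, and hence so are categories of pointwise finite-dimensional persistence modules. The subobject lattices of the latter are algebraic, and so weakly atomic. Proposition~\ref{prop:exist} and Theorem~\ref{thm:category} recover the decomposition theorem of \cite{BCB}, including the locality of the endomorphism rings.
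\item Let $Q$ be a regular ring which is self-injective on both sides. Its matrix rings are directly finite, and their lattices of principal right ideals are continuous geometries \cite[Chapters~9 and~13]{Go}. So the category $\proj Q$ of finitely generated projective modules is a Fitting category. Theorem~\ref{thm:category} therefore applies to representations of any small category in $\proj Q$.
\item In (2), we may take $Q$ to be the algebra of operators affiliated with a finite von Neumann algebra \cite{Be}, and $\mathcal C$ to be a free monoid. For families of operators $S,T$, it follows that if $S\oplus S$ and $T\oplus T$ are simultaneously similar over $Q$, then so are $S$ and $T$. This is Kaplansky's second test problem for this notion of similarity.
\end{enumerate}
\end{example}

\subsection{Stability in the rank metric}

Let $A,B$ be finite-dimensional modules over a free algebra $\Bbbk\langle t_1,\dots,t_d\rangle$, where $\Bbbk$ is a field. Define
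\[
\dist(A,B)=\min_g\Big(\dim\ker g+\dim\coker g+\sum_{s=1}^d\rank(gt_s-t_sg)\Big),
\]
where $g$ ranges over the linear maps $A\to B$. This vanishes exactly when $A\cong B$. A perturbation of small rank can completely change the indecomposable summands of a module. Nevertheless, cancellation and refinement survive.

\begin{theorem}[Theorem~\ref{intro:stable}]\label{thm:stable}
For all $d,m\geq1$ and $\e>0$ there is $\delta>0$ such that the following hold for every field $\Bbbk$, every $n\geq1$, and all $\Bbbk\langle t_1,\dots,t_d\rangle$-modules of dimension at most $n$.
\begin{enumerate}
\item If $\dist(A^m\oplus C,B^m\oplus C)\leq\delta n$, then $\dist(A,B)\leq\e n$.
\item If $\dist(A_1\oplus A_2,B_1\oplus B_2)\leq\delta n$, then there are finite-dimensional modules $X_{ij}$ with
\[
\dist(A_i,X_{i1}\oplus X_{i2})\leq\e n,\qquad\dist(B_j,X_{1j}\oplus X_{2j})\leq\e n\qquad(i,j=1,2).
\]
\end{enumerate}
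\end{theorem}

\begin{proof}
Suppose (1) or (2) fails for every $\delta$. Choose counterexamples with data $\Bbbk_\ell$, $n_\ell$, and $\delta=1/\ell$, and fix a nonprincipal ultrafilter $\omega$ on the indices $\ell$. Let $\mathcal V$ be the category whose objects are sequences of $\Bbbk_\ell$-vector spaces of dimension $O(n_\ell)$. Its morphisms are sequences of linear maps, modulo those with $\lim_\omega\rank(g_\ell)/n_\ell=0$.

Kernels, images, and splittings can be chosen termwise, so $\mathcal V$ is abelian and all its exact sequences split. Every object is a summand of a finite power of $P=(\Bbbk_\ell^{n_\ell})$. Hence $\mathcal V\simeq\proj Q$ for $Q=\End(P)$. The ring $Q$ is regular and has the rank function $\lim_\omega\rank(g_\ell)/n_\ell$. As a metric ultraproduct, it is complete in the rank metric. Such a ring is self-injective on both sides \cite[Theorem~19.7]{Go}. By Example~\ref{ex:categories}(2), the objects of $\mathcal V$ equipped with $d$ endomorphisms form a Fitting category.

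Every object of this category is represented by a sequence of modules. Sequences $(A_\ell)$ and $(B_\ell)$ represent isomorphic objects if and only if $\lim_\omega\dist(A_\ell,B_\ell)/n_\ell=0$. Our counterexamples thus give exact isomorphisms of direct sums, to which Theorem~\ref{thm:category}(3) or (2) applies. The resulting isomorphisms show that the required inequalities hold for $\omega$-almost all $\ell$, a contradiction.
\end{proof}

\begin{remark}
This proof gives no explicit value of $\delta$. We do not know whether $\delta$ can be taken polynomial in $\e$, or independent of $m$.
\end{remark}

\end{document}
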